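\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ntheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\IHom}{IHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
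\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\mathsf{N}}
\newcommand{\cNP}{\check{\mathsf{N}}}
\newcommand{\cf}{\check{f}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\st}[2]{\langle #1,#2\rangle_{\infty}}

\begin{document}

\title[On the generic pairing of presentations]{On the generic pairing of projective and injective presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei's generic pairing conjecture predicts a reciprocity between the tropical $F$-polynomials of a general projective presentation and of a general injective presentation. We settle its version for arbitrary finite-dimensional algebras. It is false as stated, and it becomes true, over every algebra and in every characteristic, once the weights are multiplied by integers above an explicit bound. We also determine the extent of the failure: the numbers involved obey only the evident inequalities, and the multiples for which the reciprocity holds can form any numerical semigroup. We deduce that generic Newton polytopes stabilize along rays.
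\smallskip

\noindent\textbf{Keywords.} General presentation, tropical $F$-polynomial, Newton polytope, non-commutative rank, semi-invariant, semistability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
H.~Derksen and J.~Fei showed in \cite{DF} that much of the theory of general quiver representations survives over an arbitrary finite-dimensional algebra $A$, provided that modules are replaced by their presentations. A weight $\delta$ determines a vector space of maps between projective modules, and hence a general cokernel $M$. A second weight $\eta$ determines a space of maps between injective modules, and hence a general kernel $N$ (see Section~\ref{s_prelim} for our conventions). Three integers are attached to such a pair:
\begin{itemize}
\item[$-$] the dimension $\hom(\delta,\eta)$ of $\Hom_A(M,N)$;
\item[$-$] the largest value $f_\eta(\delta)$ of $\delta$ on a submodule of $N$;
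\item[$-$] the largest value $\cf_\delta(\eta)$ of $\eta$ on a quotient of $M$.
\end{itemize}
The last two are values of \emph{tropical $F$-polynomials} in the sense of \cite{Fei}. The purpose of this paper is to find all the relations between these numbers. The model is the case of a path algebra, where they agree.

\begin{ntheorem}[\cite{Sch92,CB}]\label{theo-schofield}
Let $Q$ be an acyclic quiver with Euler form $\langle-,-\rangle$, and let $(M,N)$ be a general pair of representations of dimension vectors $\alpha$ and $\beta$. Then
\[
\dim\Hom_Q(M,N)=\max_{L\subseteq N}\langle\alpha,\udim L\rangle=\max_{M\twoheadrightarrow L}\langle\udim L,\beta\rangle .
\]
\end{ntheorem}

Over an arbitrary algebra, each of these two equalities has an analog in which one module is kept fixed and the weight of the other is multiplied.

\begin{ntheorem}[\cite{Fei}]\label{theo-fei}
Let $N$ be an $A$-module and $\delta$ a weight. There is an integer $m\geq 1$ such that the cokernel $M$ of a general presentation of weight $m\delta$ satisfies
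\[
\dim\Hom_A(M,N)=m\max_{L\subseteq N}\delta(L).
\]
The dual statement holds for injective presentations.
\end{ntheorem}

One cannot always take $m=1$ \cite{Fei}, so Theorem~\ref{theo-fei} does not compare the two tropical $F$-polynomials. For Jacobian algebras, their equality is the duality pairing of V.~Fock and A.~Goncharov \cite{FG}, applied to generic bases. Fei proved the equality for path algebras and in several Jacobian cases, and proposed it in general.

\begin{conjecture*}[\textbf{Generic pairing} \cite{Fei}]
For all weights $\delta$ and $\eta$ over a finite-dimensional algebra, $f_\eta(\delta)=\cf_\delta(\eta)$.
\end{conjecture*}

Our first result is a corrected form of this statement, which extends all of Theorem~\ref{theo-schofield} to arbitrary algebras. Let $P(\delta_+)$ be the target of a projective presentation of weight $\delta$, let $I(\eta_+)$ be the source of an injective presentation of weight $\eta$, and put $\ell(\delta,\eta)=\max\{1,\dim\Hom_A(P(\delta_+),I(\eta_+))\}$.

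\begin{theorem*}[\textbf{\ref{theo-stable}}]
Let $A$ be a finite-dimensional algebra over an algebraically closed field. For all weights $\delta,\eta$ there is an integer $\st{\delta}{\eta}\geq0$ such that
\[
f_{n\eta}(m\delta)=\cf_{m\delta}(n\eta)=\hom(m\delta,n\eta)=mn\st{\delta}{\eta}
\]
whenever $m,n\geq\ell(\delta,\eta)$. Both $f_\eta(\delta)$ and $\cf_\delta(\eta)$ lie between $\st{\delta}{\eta}$ and $\hom(\delta,\eta)$.
\end{theorem*}

Our second result disproves the conjecture and shows that these inequalities are all that holds for $m=n=1$. By a \emph{numerical semigroup} we mean a cofinite subset of $\Z_{>0}$ that is closed under addition.

\begin{theorem*}[\textbf{\ref{theo-failure}}]
Over any algebraically closed field, each of the following is realized by two weights $\delta,\eta$ over an algebra with four simple modules.
\begin{enumerate}
\item Given integers $0\leq c\leq a,b\leq d$, one has
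\[
\st{\delta}{\eta}=c,\qquad \cf_\delta(\eta)=a,\qquad f_\eta(\delta)=b,\qquad \hom(\delta,\eta)=d.
\]
\item Given a numerical semigroup $\Gamma$, one has $f_{n\eta}(m\delta)=\cf_{m\delta}(n\eta)$ if and only if $m\in\Gamma$.
\end{enumerate}
The algebra can be chosen of global dimension at most two, or symmetric.
\end{theorem*}

Let $\cNP(\delta)$ be the convex hull of the dimension vectors of the quotients of $M$, and $\NP(\eta)$ that of the submodules of $N$. In terms of these \emph{generic Newton polytopes}, the corrected conjecture reads as follows; see Theorem~\ref{theo-polytopes}.

\begin{corollary}\label{main-coro}
There are lattice polytopes $\cNP_\infty(\delta)$ and $\NP_\infty(\eta)$ such that $\cNP(m\delta)=m\cNP_\infty(\delta)$ and $\NP(m\eta)=m\NP_\infty(\eta)$ for all large $m$. They satisfy
\[
\max_{\gamma\in\NP_\infty(\eta)}\delta\cdot\gamma=\st{\delta}{\eta}=\max_{\gamma\in\cNP_\infty(\delta)}\eta\cdot\gamma .
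\]
\end{corollary}

Other failures of homogeneity for general presentations are known. Besides the example of \cite{Fei} mentioned above, S.~Asai and O.~Iyama showed that canonical decompositions need not behave well along rays \cite{AI}. J.~Yan and S.~Zhu recently showed that even all multiples of a weight need not determine its TF equivalence class through their summands \cite{YZ1,YZ2}. Closest to our negative results is the work of G.~Bobi\'nski and J.~Schr\"oer on the additivity of presentations of maximal rank \cite{BSch}. Any failure of that additivity already contradicts the conjecture, and the elementary Example~\ref{ex-beilinson} is of this kind. Theorem~\ref{theo-failure} goes beyond this obstruction: in its examples of finite global dimension the general projective presentations are injective maps.

Our methods come from the theory of non-commutative rank. Theorem~\ref{theo-stable} adapts the regularity lemma of G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam \cite{IQS}, and the descent argument of H.~Derksen and V.~Makam \cite{DM17}, to two commuting families of matrices. Rational functions in such families were studied in \cite{KVV}. Theorem~\ref{theo-failure}\,(2) rests on the Bergman--Small theorem \cite{BSm}, used in the manner of G.~Bergman's work on rational identities \cite{Ber}.

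We make no claim about the conjecture restricted to Jacobian algebras. We also do not know whether $\ell(\delta,\eta)$ can be replaced by a bound depending only on $A$. By Theorem~\ref{theo-failure}\,(2), no bound works for all algebras at once.

\section{Preliminaries}\label{s_prelim}
Throughout, $\Bbbk$ is an algebraically closed field of any characteristic, and $A$ is a basic finite-dimensional $\Bbbk$-algebra with a complete set of primitive orthogonal idempotents $(e_i)_{i\in Q_0}$. Modules are finite-dimensional left modules, and $D=\Hom_\Bbbk(-,\Bbbk)$. We put $P_i=Ae_i$ and $I_i=D(e_iA)$, so that
\[
\Hom_A(P_j,P_i)\cong e_jAe_i\cong\Hom_A(I_j,I_i),\qquad \Hom_A(P_i,I_j)\cong D(e_jAe_i).
\]
For $\beta\in\Z_{\geq0}^{Q_0}$ let $P(\beta)=\bigoplus_iP_i^{\beta_i}$ and $I(\beta)=\bigoplus_iI_i^{\beta_i}$. A \textbf{weight} is a vector $\delta\in\Z^{Q_0}$. We write it as $\delta=\delta_+-\delta_-$, where $\delta_\pm$ are non-negative and have disjoint supports. For a module $L$ we set
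\[
\delta(L)=\delta\cdot\udim L=\dim\Hom_A(P(\delta_+),L)-\dim\Hom_A(P(\delta_-),L).
\]

\subsection{General presentations}
\begin{definition}[\cite{DF,Fei}]
The spaces of \textbf{projective} and \textbf{injective presentations} of weights $\delta$ and $\eta$ are
\[
\PHom(\delta)=\Hom_A(P(\delta_-),P(\delta_+)),\qquad \IHom(\eta)=\Hom_A(I(\eta_+),I(\eta_-)).
\]
For $x\in\PHom(\delta)$ and $y\in\IHom(\eta)$ let $M_x=\Coker x$ and $N_y=\Ker y$. We put
\[
\hom(\delta,N)=\min_x\dim\Hom_A(M_x,N),\qquad \hom(\delta,\eta)=\min_y\hom(\delta,N_y).
\]
\end{definition}

The space $\Hom_A(M_x,N_y)$ is the kernel of the linear map
\begin{equation}\label{eq-phi}
\begin{aligned}
\Phi(x,y):\Hom_A(P(\delta_+),I(\eta_+))&\longrightarrow\Hom_A(P(\delta_-),I(\eta_+))\oplus\Hom_A(P(\delta_+),I(\eta_-)),\\
\varphi&\longmapsto(\varphi x,\ y\varphi).
\end{aligned}
\end{equation}
Its dimension is therefore minimal on a dense open set of pairs $(x,y)$. In particular $\hom(\delta,N_y)=\hom(\delta,\eta)$ for $y$ in a dense open set. Choosing $y$ in two such sets and taking a direct sum of presentations gives
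\begin{equation}\label{eq-subadd}
\hom((m+m')\delta,\eta)\leq\hom(m\delta,\eta)+\hom(m'\delta,\eta)\qquad(m,m'\geq1).
\end{equation}

\begin{definition}[\cite{Fei}]
The \textbf{tropical $F$-polynomial} of a module $N$ and the \textbf{dual tropical $F$-polynomial} of a module $M$ are
\[
f_N(\delta)=\max_{L\subseteq N}\delta(L),\qquad \cf_M(\eta)=\max_{M\twoheadrightarrow L}\eta(L).
\]
\end{definition}

Fix a dimension vector $\gamma$. The submodules $K\subseteq P(\delta_+)$ with $\udim P(\delta_+)/K=\gamma$ form a projective variety, and $\Imm x\subseteq K$ is a closed condition on $(x,K)$. So the $x$ for which $M_x$ has a quotient of dimension vector $\gamma$ form a closed subset of $\PHom(\delta)$. Only finitely many $\gamma$ occur. Hence, for $x$ in a dense open set, the dimension vectors of the quotients of $M_x$ are exactly those that occur for \emph{every} element of $\PHom(\delta)$. The same holds for the submodules of $N_y$.

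\begin{definition}
The \textbf{generic Newton polytopes} $\cNP(\delta)$ and $\NP(\eta)$ are the convex hulls of the dimension vectors of the quotients of a general $M_x$ and of the submodules of a general $N_y$. Their support functions are denoted by $\cf_\delta$ and $f_\eta$.
\end{definition}

Thus $f_\eta\leq f_{N_y}$ for every $y$, with equality for general $y$, and likewise for $\cf_\delta$.

\begin{remark}\label{rem-duality}
The functor $D$ turns injective presentations over $A$ into projective presentations over $A^{op}$ of the same weight, and conversely. It exchanges submodules with quotients. Replacing $(A,\delta,\eta)$ by $(A^{op},\eta,\delta)$ therefore preserves $\hom(\delta,\eta)$ and $\ell(\delta,\eta)$, and exchanges $f_\eta(\delta)$ with $\cf_\delta(\eta)$.
\end{remark}

\subsection{Spaces of matrices and PI rings}
Let $\B\subseteq\Hom_\Bbbk(V,V')$ be a subspace, with $V,V'$ finite-dimensional. The elements of $\B\otimes\Mat_m(\Bbbk)$ are the maps $V^m\to V'^m$ all of whose blocks lie in $\B$. For a subspace $U\subseteq V$ we write $\B U=\sum_{b\in\B}b(U)$.

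\begin{theorem}[\cite{FR,IQS}]\label{theo-shrunk}
Let $c=\max_{U\subseteq V}(\dim U-\dim\B U)$. Every element of $\B\otimes\Mat_m(\Bbbk)$ has a kernel of dimension at least $mc$, and equality holds for some $m\geq 1$ and some element.
\end{theorem}

We deduce Theorem~\ref{theo-fei} from this, in order to have it in every characteristic.

\begin{proposition}[\cite{Fei}]\label{prop-fei}
For every module $N$ and every weight $\delta$,
\[
f_N(\delta)=\min_{m\geq1}\frac{\hom(m\delta,N)}{m}.
\]
\end{proposition}
\begin{proof}
Let $V=\Hom_A(P(\delta_+),N)$ and $V'=\Hom_A(P(\delta_-),N)$, and let
\begin{equation}\label{eq-B}
\B_N=\{\,u\mapsto ux \mid x\in\PHom(\delta)\,\}\subseteq\Hom_\Bbbk(V,V').
\end{equation}
The elements of $\B_N\otimes\Mat_m(\Bbbk)$ are the maps $\Hom_A(x,N)$ with $x\in\PHom(m\delta)$, and the kernel of such a map is $\Hom_A(M_x,N)$. It remains to show that the number $c$ of Theorem~\ref{theo-shrunk} equals $f_N(\delta)$.

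Given $L\subseteq N$, the space $U=\Hom_A(P(\delta_+),L)$ satisfies $\B_NU\subseteq\Hom_A(P(\delta_-),L)$, so $c\geq\delta(L)$. Conversely, a basis of a subspace $U\subseteq V$ defines a map $P(\delta_+)^{\dim U}\to N$; let $L$ be its image. Then $U\subseteq\Hom_A(P(\delta_+),L)$. Every map $P(\delta_-)\to L$ lifts to $P(\delta_+)^{\dim U}$, so $\B_NU=\Hom_A(P(\delta_-),L)$. Hence $\dim U-\dim\B_NU\leq\delta(L)$.
\end{proof}

We need two facts on rings with a polynomial identity. By a theorem of S.~Amitsur, the $\Bbbk$-algebra generated by two generic $m\times m$ matrices is a domain of PI degree $m$, and its ring of central fractions is a division algebra of degree $m$; see \cite{Row}. The second fact is the following.

\begin{theorem}[\cite{BSm}]\label{theo-BS}
Let $R$ be a prime ring satisfying a polynomial identity. The PI degree of $R$ belongs to the additive semigroup generated by the PI degrees of the simple factor rings of $R$.
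\end{theorem}

\section{Main results}
\subsection{The stable pairing}
In this subsection we prove the corrected form of the conjecture. Fix weights $\delta$ and $\eta$, and for $m,n\geq1$ put
\[
h(m,n)=\frac{\hom(m\delta,n\eta)}{mn},\qquad \st{\delta}{\eta}=\inf_{m,n\geq1}h(m,n).
\]
We call $\st{\delta}{\eta}$ the \textbf{stable pairing} of $\delta$ and $\eta$.

\begin{theorem}\label{theo-stable}
The number $\st{\delta}{\eta}$ is a non-negative integer. For all $m,n\geq1$, the numbers $f_{n\eta}(m\delta)$ and $\cf_{m\delta}(n\eta)$ are multiples of $mn$ lying between $mn\st{\delta}{\eta}$ and $\hom(m\delta,n\eta)$. Moreover:
\begin{enumerate}
\item If $m\geq\ell(\delta,\eta)$, then $f_{n\eta}(m\delta)=\hom(m\delta,n\eta)$ and $\cf_{m\delta}(n\eta)=mn\st{\delta}{\eta}$.
\item If $n\geq\ell(\delta,\eta)$, then $\cf_{m\delta}(n\eta)=\hom(m\delta,n\eta)$ and $f_{n\eta}(m\delta)=mn\st{\delta}{\eta}$.
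\end{enumerate}
In particular, the four numbers coincide when $m,n\geq\ell(\delta,\eta)$.
\end{theorem}
\begin{proof}
We use three results proved below. By Proposition~\ref{prop-integral}, $h$ takes values in $\Z_{\geq0}$, so its infimum is an integer and is attained. The second assertion then follows from Proposition~\ref{prop-limits}. Let $m\geq\ell(\delta,\eta)$. Proposition~\ref{prop-descent} gives $h(m,n')=\min_{m'}h(m',n')$ for every $n'$, and hence $\min_{n'}h(m,n')=\st{\delta}{\eta}$. Substituting both equalities in Proposition~\ref{prop-limits} proves (1). Part (2) follows by Remark~\ref{rem-duality}.
\end{proof}

Consider the algebra
\[
\F=\Bbbk\langle x_1,\dots,x_p\rangle\otimes_\Bbbk\Bbbk\langle y_1,\dots,y_q\rangle .
\]
A matrix $W$ over $\F$ can be evaluated at $X\in\Mat_m(\Bbbk)^p$ and $Y\in\Mat_n(\Bbbk)^q$ by substituting $X_a\otimes1$ for $x_a$ and $1\otimes Y_b$ for $y_b$. We denote the result by $W(X,Y)$. For $n=1$, the next statement is the regularity lemma of \cite{IQS}, and we follow its proof by cyclic algebras; compare also \cite{KVV}.

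\begin{lemma}\label{lem-regular}
For any matrix $W$ over $\F$ and any $m,n\geq 1$, the maximal rank of $W(X,Y)$ is divisible by $mn$.
\end{lemma}
\begin{proof}
We first construct a field $Z\supseteq\Bbbk$ and central simple $Z$-algebras $D_1,D_2$ of degrees $m,n$ such that $D_1\otimes_ZD_2$ is a division algebra. Let $E=\Bbbk(u_1,\dots,u_m,v_1,\dots,v_n)$. Let $\sigma$ permute the $u_i$ cyclically and fix the $v_j$, and let $\tau$ do the opposite. Put
\[
K=E^{\langle\sigma,\tau\rangle},\qquad E_1=E^{\langle\tau\rangle},\qquad E_2=E^{\langle\sigma\rangle}.
\]
The extensions $E_1/K$ and $E_2/K$ are cyclic of degrees $m$ and $n$, and $E=E_1\otimes_KE_2$. The skew polynomial ring
\[
R=E[\xi,\zeta;\sigma,\tau]=E_1[\xi;\sigma]\otimes_KE_2[\zeta;\tau]
\]
is a domain, as one sees from leading terms, and $K[\xi^m,\zeta^n]$ is central in it. Let $Z=K(\xi^m,\zeta^n)$. The cyclic algebras
\[
D_1=E_1[\xi;\sigma]\otimes_{K[\xi^m]}Z,\qquad D_2=E_2[\zeta;\tau]\otimes_{K[\zeta^n]}Z
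\]
have degrees $m$ and $n$. Their tensor product over $Z$ is a central localization of $R$. It is thus a finite-dimensional domain over $Z$, hence a division algebra.

Fix isomorphisms $D_1\otimes_Z\overline Z\cong\Mat_m(\overline Z)$ and $D_2\otimes_Z\overline Z\cong\Mat_n(\overline Z)$. The minors of $W(X,Y)$ are polynomials over $\Bbbk$ in the entries of $X$ and $Y$, so the maximal rank is the same over $\Bbbk$ and over $\overline Z$. Since $Z$ is infinite, $D_1^p\times D_2^q$ is Zariski dense in $\Mat_m(\overline Z)^p\times\Mat_n(\overline Z)^q$. The maximal rank is therefore attained at a point of $D_1^p\times D_2^q$. At this point $W(X,Y)$ is a matrix over the division algebra $D_1\otimes_ZD_2$, and row and column operations bring it to the form $\left(\begin{smallmatrix}1_\rho&0\\0&0\end{smallmatrix}\right)$. Its rank over $\overline Z$ is $mn\rho$.
\end{proof}

\begin{proposition}\label{prop-integral}
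The number $h(m,n)$ is an integer for all $m,n\geq1$.
\end{proposition}
\begin{proof}
Choose bases of $\PHom(\delta)$ and $\IHom(\eta)$, with coordinates $x_a$ and $y_b$. The map \eqref{eq-phi} has the form $\sum_ax_aC_a+\sum_by_bC'_b$ for scalar matrices $C_a$ and $C'_b$, and we regard it as a matrix $W$ over $\F$. We have
\[
\PHom(m\delta)=\PHom(\delta)\otimes\Mat_m(\Bbbk),\qquad \IHom(n\eta)=\IHom(\eta)\otimes\Mat_n(\Bbbk).
\]
For the weights $m\delta$ and $n\eta$, the source of \eqref{eq-phi} is the tensor product of $\Hom_A(P(\delta_+),I(\eta_+))$ with the space of $n\times m$ matrices. On the second factor the coefficients $X_a$ act from the right and the $Y_b$ from the left. After transposing the $X_a$, the map \eqref{eq-phi} is thus $W(X,Y)$. The dimension of its source is divisible by $mn$, and so is its maximal rank by Lemma~\ref{lem-regular}.
\end{proof}

\begin{proposition}\label{prop-limits}
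For all $m,n\geq1$,
\[
f_{n\eta}(m\delta)=mn\min_{m'\geq1}h(m',n),\qquad \cf_{m\delta}(n\eta)=mn\min_{n'\geq1}h(m,n').
\]
\end{proposition}
\begin{proof}
Let $y$ range over $\IHom(n\eta)$. By Proposition~\ref{prop-fei},
\[
f_{n\eta}(\delta)=\min_yf_{N_y}(\delta)=\min_y\min_{m'}\frac{\hom(m'\delta,N_y)}{m'}=\min_{m'}\frac{\hom(m'\delta,n\eta)}{m'}.
\]
Since $f_{n\eta}(m\delta)=mf_{n\eta}(\delta)$, this is the first formula. The second is dual.
\end{proof}

The next proof follows the descent argument of \cite{DM17}. The matrices in it have size proportional to $n$. Divisibility by $mn$, rather than by $m$ alone, is what makes the bound independent of $n$.

\begin{proposition}\label{prop-descent}
If $m\geq\ell(\delta,\eta)$, then $h(m,n)\leq h(m',n)$ for all $m',n\geq1$.
\end{proposition}
\begin{proof}
We first show that $h(m,n)\leq h(m+1,n)$ for every $m\geq\ell(\delta,\eta)$. Choose $y\in\IHom(n\eta)$ such that $N=N_y$ satisfies $\hom(j\delta,N)=\hom(j\delta,n\eta)$ for $j=m$ and $j=m+1$. Put $e=\frac1n\dim\Hom_A(P(\delta_+),N)$. As $N\subseteq I(\eta_+)^n$, we have $e\leq\ell(\delta,\eta)\leq m$. With $\B_N$ as in \eqref{eq-B}, the maximal rank in $\B_N\otimes\Mat_j(\Bbbk)$ is $jn\rho_j$, where
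\[
\rho_j=e-h(j,n)\leq m\qquad(j=m,\ m+1).
\]

Let $T\in\B_N\otimes\Mat_{m+1}(\Bbbk)$ have maximal rank, and choose $\rk T$ independent columns of $T$. One of the $m+1$ block columns contains at most $\rk T/(m+1)$ of them. Deleting it leaves a matrix of rank at least $\frac m{m+1}\rk T$. We delete a block row of this matrix in the same way, and obtain an element of $\B_N\otimes\Mat_m(\Bbbk)$ of rank at least $\bigl(\frac m{m+1}\bigr)^2\rk T$. Hence $\rho_m\geq\frac m{m+1}\rho_{m+1}$, and
\[
h(m,n)-h(m+1,n)=\rho_{m+1}-\rho_m\leq\frac{\rho_{m+1}}{m+1}<1 .
\]
The left-hand side is an integer by Proposition~\ref{prop-integral}, so it is at most zero.

Iterating gives $h(m,n)\leq h(mm',n)$, while $h(mm',n)\leq h(m',n)$ by \eqref{eq-subadd}.
\end{proof}

\begin{corollary}\label{cor-semigroup}
The set $\Gamma(\delta,\eta)=\{m\geq1\mid\cf_{m\delta}(\eta)=m\st{\delta}{\eta}\}$ is a numerical semigroup. For $n\geq\ell(\delta,\eta)$, the equality $f_{n\eta}(m\delta)=\cf_{m\delta}(n\eta)$ holds if and only if $m\in\Gamma(\delta,\eta)$.
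\end{corollary}
\begin{proof}
The set is cofinite by Theorem~\ref{theo-stable}\,(1). Fix $n\geq\ell(\delta,\eta)$. By Theorem~\ref{theo-stable}\,(2), $\cf_{m\delta}(\eta)=\frac1n\hom(m\delta,n\eta)$. This is subadditive in $m$ by \eqref{eq-subadd}, and it is at least $m\st{\delta}{\eta}$. So $\Gamma(\delta,\eta)$ is closed under addition. The last assertion also follows from Theorem~\ref{theo-stable}\,(2).
\end{proof}

\subsection{Failure of the generic pairing}
We now show that the inequalities of Theorem~\ref{theo-stable} and the description in Corollary~\ref{cor-semigroup} cannot be refined.

\begin{theorem}\label{theo-failure}
Each of the following is realized by two weights $\delta,\eta$ over a $\Bbbk$-algebra $A$ with four simple modules.
\begin{enumerate}
\item Given integers $0\leq c\leq a,b\leq d$, one has
\[
\st{\delta}{\eta}=c,\qquad \cf_\delta(\eta)=a,\qquad f_\eta(\delta)=b,\qquad \hom(\delta,\eta)=d.
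\]
\item Given a numerical semigroup $\Gamma$, one has, for all $m,n\geq1$, that $f_{n\eta}(m\delta)=\cf_{m\delta}(n\eta)$ if and only if $m\in\Gamma$.
\end{enumerate}
One can choose $A$ of global dimension at most two and with $\rad^3A=0$, in such a way that the general elements of $\PHom(m\delta)$ are injective and those of $\IHom(n\eta)$ are surjective. Alternatively, one can choose $A$ symmetric.
\end{theorem}

The proof is given after two preparatory results. For a square matrix $W$ over $\F$, put
\[
h_W(m,n)=\frac1{mn}\min_{X,Y}\dim\Ker W(X,Y).
\]
This is an integer by Lemma~\ref{lem-regular}. The minimum is attained on a dense open set, so $h_{W\oplus W'}=h_W+h_{W'}$.

\begin{proposition}\label{prop-realize}
For every square matrix $W$ over $\F$ there are an algebra $A$ with four simple modules and weights $\delta,\eta$ such that
\[
\hom(m\delta,n\eta)=mn\,h_W(m,n)\qquad\text{for all }m,n\geq1.
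\]
They can be chosen with either of the two sets of properties listed at the end of Theorem~\ref{theo-failure}.
\end{proposition}
\begin{proof}
We first linearize $W$ by Higman's trick \cite{Hig}. If an entry has the form $u+vw$, with $v$ and $w$ of positive degree, we add a row and a column and replace this entry by $\left(\begin{smallmatrix}u&v\\-w&1\end{smallmatrix}\right)$, the other new entries being zero. The old matrix is a Schur complement in the new one, so the dimension of the kernel is unchanged at every $(X,Y)$. After finitely many steps we may assume that
\[
W=W_0+\sum_{a=1}^px_aW_a+\sum_{b=1}^qy_bW'_b,\qquad W_0,W_a,W'_b\in\Mat_t(\Bbbk).
\]

Let $Q_0=\{0,1,2,3\}$ and $e_iAe_i=\Bbbk e_i$. The other non-zero spaces $e_jAe_i$ are written on the arrows $i\to j$ of the diagram
\begin{center}
\begin{tikzcd}[column sep=huge,row sep=large]
0 \arrow[r,"{\langle\alpha_0,\dots,\alpha_p\rangle}"] \arrow[d,"\Bbbk^t"'] \arrow[dr,"\Bbbk^t\oplus\Bbbk^t" description] & 1 \arrow[d,"\Bbbk^t"]\\
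2 \arrow[r,"{\langle\beta_0,\dots,\beta_q\rangle}"'] & 3
\end{tikzcd}
\end{center}
where the $\alpha_a$ and the $\beta_b$ are bases. For $v\in e_3Ae_1$, $w\in e_2Ae_0$ and $a,b\geq1$, we define products in $e_3Ae_0$ by
\[
v\alpha_0=(W_0v,v),\qquad v\alpha_a=(W_av,0),\qquad \beta_0w=(0,-w),\qquad \beta_bw=(W'_bw,0).
\]
No three arrows are composable, so this product is associative and $\rad^3A=0$. The radical of a projective module is supported on $\{1,2,3\}$, and $P_1,P_2,P_3$ are the projectives of a hereditary algebra on these vertices. So $A$ has global dimension at most two.

Let $\delta=(1,-1,0,0)$ and $\eta=(0,0,-1,1)$. Then $\PHom(\delta)=e_1Ae_0$ and $\IHom(\eta)=e_3Ae_2$, and \eqref{eq-phi} is the transpose of
\begin{equation}\label{eq-dual}
e_3Ae_1\oplus e_2Ae_0\longrightarrow e_3Ae_0,\qquad (v,w)\longmapsto vx+yw.
\end{equation}
Presentations of weights $m\delta$ and $n\eta$ correspond to tuples $X_0,\dots,X_p$ in $\Mat_m(\Bbbk)$ and $Y_0,\dots,Y_q$ in $\Mat_n(\Bbbk)$. We let these act on the two factors of $\Bbbk^m\otimes\Bbbk^n$. The transpose of \eqref{eq-phi} is then the square matrix
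\[
\begin{pmatrix}
\sum_{a=0}^pW_a\otimes X_a & \sum_{b=1}^qW'_b\otimes Y_b\\[2pt]
1_t\otimes X_0 & -1_t\otimes Y_0
\end{pmatrix}.
\]
We may restrict to the dense open set where $X_0$ and $Y_0$ are invertible, and multiply the two block columns on the right by $X_0^{-1}$ and $Y_0^{-1}$. The bottom row becomes $(1,-1)$. The kernel is therefore isomorphic to that of $W(X',Y')$, where $X'_a=X_aX_0^{-1}$ and $Y'_b=Y_bY_0^{-1}$. These matrices are arbitrary, so $\hom(m\delta,n\eta)=mn\,h_W(m,n)$.

The module $P_1$ is supported at the vertices $1$ and $3$. At the first, $x$ has $X_0$ as a component, and at the second it has $1_t\otimes X_0$ as a component. So $x$ is injective when $X_0$ is invertible. Dually, $y$ is surjective when $Y_0$ is invertible.

Finally, the trivial extension $T=A\ltimes DA$ is symmetric, and $e_jTe_i=e_jAe_i\oplus D(e_iAe_j)$. For each of the five arrows $i\to j$ of the diagram we have $e_iAe_j=0$. Hence the spaces of presentations and the map \eqref{eq-dual} are the same for $T$ as for $A$, and so are the numbers $\hom(m\delta,n\eta)$.
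\end{proof}

The next lemma is in the spirit of \cite{Ber}. An example of Bergman's was used in \cite{DM18} to show that the sizes at which a matrix is invertible need not form an interval.

\begin{lemma}\label{lem-semigroup}
For every numerical semigroup $\Gamma$ there is a square matrix $W$ over $F=\Bbbk\langle x_1,x_2\rangle$ such that $W(X)$ is invertible for some $X\in\Mat_m(\Bbbk)^2$ if and only if $m\in\Gamma$.
\end{lemma}
\begin{proof}
Let $n_1<\dots<n_r$ generate $\Gamma$, and choose surjections $F\to\Mat_{n_i}(\Bbbk)$. Their kernels are distinct maximal ideals, so they combine to a surjection $\pi:F\to B=\prod_i\Mat_{n_i}(\Bbbk)$. Let $\Sigma$ be the set of square matrices over $F$ whose image under $\pi$ is invertible. Taking direct sums of representations shows that each $W\in\Sigma$ is invertible at some point of every size in $\Gamma$. The set $\Sigma$ is closed under direct sums, and $\Gamma$ is cofinite. So it suffices to find, for each $m\notin\Gamma$, an element of $\Sigma$ that is singular on all of $\Mat_m(\Bbbk)^2$.

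Let $F_\Sigma$ be the universal localization. The map $\pi$ extends to $\pi_\Sigma:F_\Sigma\to B$. We claim that $\Ker\pi_\Sigma$ lies in the Jacobson radical. The set $\Sigma$ contains $1$, and it contains every block triangular matrix whose diagonal blocks are in $\Sigma$. Hence each $z\in F_\Sigma$ has the form $uW^{-1}v$, with $W\in\Sigma$, a row $u$ and a column $v$ over $F$ \cite[Chapter~7]{Coh}. If $\pi_\Sigma(z)=0$, then $\left(\begin{smallmatrix}W&v\\u&1\end{smallmatrix}\right)$ belongs to $\Sigma$, so its Schur complement $1-z$ is invertible in $F_\Sigma$. This proves the claim. Consequently, the simple factor rings of $F_\Sigma$ are the $\Mat_{n_i}(\Bbbk)$.

Suppose now that every $W\in\Sigma$ is invertible at some point of $\Mat_m(\Bbbk)^2$. Let $\Delta$ be the division algebra generated by two generic $m\times m$ matrices. At these matrices each $W\in\Sigma$ has non-zero determinant, so it is invertible over $\Delta$. We obtain a homomorphism $F_\Sigma\to\Delta$. Its image $R$ lies between the ring of generic matrices and $\Delta$, so it is a domain of PI degree $m$. The simple factor rings of $R$ are among the $\Mat_{n_i}(\Bbbk)$. Theorem~\ref{theo-BS} gives $m\in\Gamma$, as required.
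\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-failure}]
By Propositions~\ref{prop-realize} and~\ref{prop-limits}, it suffices to find suitable matrices $W$.

(1) Let $u=x_1x_2-x_2x_1$ and $v=y_1y_2-y_2y_1$. For a $1\times1$ matrix $W$, Lemma~\ref{lem-regular} shows that $h_W(m,n)$ is $1$ if $W$ vanishes identically at the sizes $(m,n)$, and is $0$ otherwise. This gives the following values, where $m,n\geq2$.
\[
\begin{array}{c|cccc}
W & h_W(m,n) & h_W(1,n) & h_W(m,1) & h_W(1,1)\\ \hline
0 & 1&1&1&1\\
uv & 0&1&1&1\\
u & 0&1&0&1\\
v & 0&0&1&1\\
u+v & 0&0&0&1
\end{array}
\]
Let $W$ be the diagonal matrix with one entry $1$, and with the entries $0$, $uv$, $u$, $v$, $u+v$ repeated
\[
c,\qquad \min(a,b)-c,\qquad a-\min(a,b),\qquad b-\min(a,b),\qquad d-\max(a,b)
\]
times, respectively. For $m,n\geq2$ we get $h_W(m,n)=c$, $h_W(1,n)=a$, $h_W(m,1)=b$ and $h_W(1,1)=d$. These are $\st{\delta}{\eta}$, $\cf_\delta(\eta)$, $f_\eta(\delta)$ and $\hom(\delta,\eta)$.

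(2) Take $W$ as in Lemma~\ref{lem-semigroup}. Then $h_W(m,n)$ does not depend on $n$, and it vanishes exactly when $m\in\Gamma$. Hence $f_{n\eta}(m\delta)=0$ and $\cf_{m\delta}(n\eta)=mn\,h_W(m,1)$ for all $m,n\geq 1$.
\end{proof}

\section{Geometric interpretation}\label{s_geometry}
We translate Theorem~\ref{theo-stable} into statements on polytopes and on semistable modules.

\subsection{Newton polytopes}
\begin{theorem}\label{theo-polytopes}
Let $\delta$ and $\eta$ be weights over $A$.
\begin{enumerate}
\item For every $m\geq1$, the polytopes $\frac1m\cNP(m\delta)$ and $\frac1m\NP(m\eta)$ have integral vertices.
\item For large $m$ they do not depend on $m$. Their eventual values $\cNP_\infty(\delta)$ and $\NP_\infty(\eta)$ are contained in them for every $m$, and
\[
\max_{\gamma\in\NP_\infty(\eta)}\delta\cdot\gamma=\st{\delta}{\eta}=\max_{\gamma\in\cNP_\infty(\delta)}\eta\cdot\gamma .
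\]
\end{enumerate}
The generic pairing conjecture holds for $A$ if and only if $\cNP(\delta)=\cNP_\infty(\delta)$ and $\NP(\eta)=\NP_\infty(\eta)$ for all $\delta$ and $\eta$.
\end{theorem}
\begin{proof}
By duality it is enough to prove (1) and (2) for $\Pi_m=\frac1m\cNP(m\delta)$. Its support function $\eta\mapsto\frac1m\cf_{m\delta}(\eta)$ is integer valued on $\Z^{Q_0}$ by Theorem~\ref{theo-stable}. Let $\gamma$ be a vertex of $\Pi_m$. Its normal cone has non-empty interior, so it contains a weight $\eta$ together with $\eta+\varepsilon_i$ for every standard basis vector $\varepsilon_i$. Then $\gamma_i=(\eta+\varepsilon_i)\cdot\gamma-\eta\cdot\gamma$ is an integer. This proves (1).

All the $\Pi_m$ lie in the box $0\leq\gamma\leq\udim P(\delta_+)$, so by (1) only finitely many polytopes occur. Suppose that two of them occur infinitely often. Their support functions differ at some integral $\eta$. This contradicts Theorem~\ref{theo-stable}\,(1), by which the support function of $\Pi_m$ takes the value $\st{\delta}{\eta}$ at $\eta$ for all large $m$. So $\Pi_m$ is eventually constant, with support function $\st{\delta}{-}$. The inclusions follow from $\cf_{m\delta}(\eta)\geq m\st{\delta}{\eta}$. This proves (2).

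If all generic Newton polytopes equal their eventual values, then (2) is the conjecture. Conversely, the conjecture gives
\[
\cf_{m\delta}(\eta)=f_\eta(m\delta)=mf_\eta(\delta)=m\cf_\delta(\eta),
\]
so $\Pi_m=\Pi_1$ for all $m$. The same argument applies to $\NP(\eta)$.
\end{proof}

\subsection{Determinantal semi-invariants}
A module $N$ is \textbf{$\delta$-semistable} in the sense of A.~King \cite{King} if $\delta(N)=0$ and $f_N(\delta)=0$. Similarly, $M$ is $(-\eta)$-semistable if and only if $\eta(M)=0$ and $\cf_M(\eta)=0$. When $\delta(N)=0$, the map $\Hom_A(x,N)$ is square for every $x\in\PHom(m\delta)$. Its determinant is a semi-invariant of the kind introduced by A.~Schofield \cite{Sch91}, and it is non-zero exactly when $\Hom_A(M_x,N)=0$. The next result says that, after rescaling, a single such determinant detects the semistability of both modules.

\begin{corollary}\label{cor-reciprocity}
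Let $m,n\geq\ell(\delta,\eta)$, and let $(x,y)\in\PHom(m\delta)\times\IHom(n\eta)$ be general. Suppose that $\delta(N_y)=0$ and $\eta(M_x)=0$. The following are equivalent.
\begin{enumerate}[(i)]
\item The module $N_y$ is $\delta$-semistable.
\item The module $M_x$ is $(-\eta)$-semistable.
\item The determinant of $\Hom_A(x,N_y)$ is non-zero.
\end{enumerate}
\end{corollary}
\begin{proof}
The three conditions state the vanishing of $f_{n\eta}(m\delta)$, of $\cf_{m\delta}(n\eta)$ and of $\hom(m\delta,n\eta)$. These numbers are equal by Theorem~\ref{theo-stable}.
\end{proof}

The first example below refutes the conjecture by a direct computation. The second shows that Corollary~\ref{cor-reciprocity} needs the rescaling.

\begin{example}[\textbf{The conjecture fails for the projective plane}]\label{ex-beilinson}
Let $V=\Bbbk^3$, and let $A$ be the Beilinson algebra, with $Q_0=\{0,1,2\}$ and $e_jAe_i=S^{j-i}V$ for $i\leq j$. Take $\delta=(1,-2,0)$ and $\eta=(0,0,1)$. A general $M_x$ is the quotient of $P_0$ by two independent linear forms. Its dimension vector is $(1,1,1)$, so $\cf_\delta(\eta)=1$.

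On the other hand $N_y=I_2$, with vector spaces $DS^2V$, $DV$ and $\Bbbk$. Let $L\subseteq I_2$ be a submodule with $\dim e_1L=r$, and let $U\subseteq V$ be the annihilator of $e_1L$. Every element of $e_0L$ vanishes on $U\cdot V$, so $\dim e_0L\leq\dim S^2(V/U)=r(r+1)/2$. Since $r\leq3$, we get $\delta(L)\leq r(r+1)/2-2r\leq0$. Thus
\[
f_\eta(\delta)=0\neq1=\cf_\delta(\eta).
\]
\end{example}

\begin{example}[\textbf{Semistability is not reciprocal}]
Apply the construction in the proof of Proposition~\ref{prop-realize} to $W=x_1x_2-x_2x_1$, and take the algebra of global dimension at most two. Since $x$ is injective and $y$ is surjective, general $M_x$ and $N_y$ satisfy
\[
\eta(M_x)=(2t-t)-t=0,\qquad \delta(N_y)=(2t-t)-t=0.
\]
By the table in the proof of Theorem~\ref{theo-failure}, $f_\eta(\delta)=0$ and $\cf_\delta(\eta)=1$. So $N_y$ is $\delta$-semistable, while $M_x$ is not $(-\eta)$-semistable. For $m\geq2$ the general cokernel of weight $m\delta$ has dimension vector $m\,\udim M_x$, and it is $(-\eta)$-semistable.
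\end{example}

\begin{thebibliography}{KVV20}

\bibitem[AI24]{AI} S.~Asai and O.~Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. \textbf{129} (2024).

\bibitem[Ber76]{Ber} G.~M.~Bergman, \emph{Rational relations and rational identities in division rings, I and II}, J. Algebra \textbf{43} (1976), 252--297.

\bibitem[BS75]{BSm} G.~M.~Bergman and L.~W.~Small, \emph{P.I. degrees and prime ideals}, J. Algebra \textbf{33} (1975), 435--462.

\bibitem[BS26]{BSch} G.~Bobi\'nski and J.~Schr\"oer, \emph{On the additivity of projective presentations of maximal rank}, arXiv:2605.13029.

\bibitem[Coh06]{Coh} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[CB96]{CB} W.~Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. \textbf{28} (1996), 363--366.

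\bibitem[DF15]{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem[DM17]{DM17} H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem[DM18]{DM18} H.~Derksen and V.~Makam, \emph{On non-commutative rank and tensor rank}, Linear Multilinear Algebra \textbf{66} (2018), 1069--1084.

\bibitem[Fei23]{Fei} J.~Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. \textbf{107} (2023), 2079--2120.

\bibitem[FG09]{FG} V.~V.~Fock and A.~B.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 865--930.

\bibitem[FR04]{FR} M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), Art. B52f.

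\bibitem[Hig40]{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. \textbf{46} (1940), 231--248.

\bibitem[IQS17]{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763.

\bibitem[Kin94]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

\bibitem[KVV20]{KVV} I.~Klep, V.~Vinnikov and J.~Vol\v{c}i\v{c}, \emph{Multipartite rational functions}, Doc. Math. \textbf{25} (2020), 1285--1313.

\bibitem[Row80]{Row} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Sch91]{Sch91} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. \textbf{43} (1991), 385--395.

\bibitem[Sch92]{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

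\bibitem[YZ26a]{YZ1} J.~Yan and S.~Zhu, \emph{Counterexamples to the TF-cone conjecture from morphism categories}, arXiv:2610.14814.

\bibitem[YZ26b]{YZ2} J.~Yan and S.~Zhu, \emph{A decomposition theory for TF equivalence}, arXiv:2612.19547.

\end{thebibliography}

\end{document}
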